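\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Critical $p$-Laplace-type equations in convex domains]{Classification of positive solutions to critical $p$-Laplace-type equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For all $1<p<n$, we classify the positive solutions to the critical anisotropic $p$-Laplace equation with Neumann condition in an arbitrary convex domain of $\R^n$, without any assumption on their energy or behavior at infinity: the domain must be a cone and the solution a bubble. The result holds for every positive, continuous nonlinearity $f$ such that a weighted average of $f(s)/s^{p^*-1}$ is nonincreasing, and the exponent in the weight is optimal. We obtain the same classification on complete manifolds with nonnegative Ricci curvature and empty or convex boundary.
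\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with positive, weak solutions to the problem
\begin{equation}\label{Eq}
\left\{\begin{aligned}
&-\divergence\big(H(\nabla u)^{p-1}\nabla H(\nabla u)\big)=f(u)&&\text{in }\Omega\\
&\ip{H(\nabla u)^{p-1}\nabla H(\nabla u)}{\nu}=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $n\ge2$, $1<p<n$, $\Omega\subseteq\R^n$ is a nonempty, open, convex set with outward normal $\nu$, and $f:(0,\infty)\to(0,\infty)$ is continuous. The function $H$ is positively homogeneous of degree one and not necessarily even. In $\R^n\backslash\{0\}$, it is positive and of class $C^2$, and $\nabla^2(H^2)$ is positive definite. By a weak solution, we mean a function $u\in W^{1,p}_{\loc}(\Ob)\cap L^\infty_{\loc}(\Ob)$ such that $f(u)\in L^1_{\loc}(\Ob)$ and the weak form of \eqref{Eq} holds for all test functions in $C^\infty_c(\R^n)$. The model case is the critical $p$-Laplace equation
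\begin{equation}\label{Model}
-\Delta_pu=u^{p^*-1}\quad\text{in }\R^n,\qquad p^*:=\frac{np}{n-p}.
\end{equation}

\smallskip
If $f(s)=s^{p^*-1}$ and $\Omega$ is a cone with vertex $x_0$ (for instance $\Omega=\R^n$), then \eqref{Eq} is solved by the bubbles
\begin{equation}\label{Bubble}
u_{\mu,x_0}(x):=\left(\frac{n^{\frac1p}\big(\frac{n-p}{p-1}\big)^{\frac{p-1}{p}}\mu^{\frac{1}{p-1}}}{\mu^{\frac{p}{p-1}}+H_0(x_0-x)^{\frac{p}{p-1}}}\right)^{\frac{n-p}{p}},
\end{equation}
where $\mu>0$ and $H_0(x):=\sup\{\ip{x}{\xi}:H(\xi)\le1\}$. For \eqref{Model}, these are the extremal functions of Aubin~\cite{Aub} and Talenti~\cite{Tal}. Caffarelli, Gidas and Spruck~\cite{CGS} proved that \eqref{Model} has no other positive solutions when $p=2$. For general $p$, the solutions with finite energy were classified by Damascelli, Merch\'an, Montoro and Sciunzi~\cite{DMMS}, V\'etois~\cite{Vet16} and Sciunzi~\cite{Sci}. Ciraolo, Figalli and Roncoroni~\cite{CFR} then did the same for anisotropic operators in convex cones.

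\smallskip
For \eqref{Model}, the energy assumption was removed in increasingly large ranges of $p$ by Catino, Monticelli and Roncoroni~\cite{CMR}, Ou~\cite{Ou}, V\'etois~\cite{Vet24} and Sun and Wang~\cite{SW}, all of which require $p>n/3$. Zhang~\cite{Zha}, using a result of Ciraolo and Gatti~\cite{CG}, recently reached the whole range $1<p<n$. Zhang's theorem also covers nonlinearities such that
$$h(s):=s^{1-p^*}f(s)$$
is nonincreasing and bounded between two positive constants. The classification in the whole range was extended to anisotropic operators in $\R^n$ by Le~\cite{Le}, and to complete manifolds without boundary and with nonnegative Ricci curvature by He, Sun and Wang~\cite{HSW}. Less is known in the presence of a boundary. To our knowledge, the best result without energy assumption for the critical equation in convex cones is that of Chen, Dai, Gui and Luo~\cite{CDGL}, in which $H$ is the Euclidean norm and $p>(n+1)/3$. On manifolds with convex boundary, Li~\cite{Li} treated solutions with finite energy.

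\smallskip
We remove these restrictions, and we replace the assumptions on $h$ by the monotonicity of one of its averages
\begin{equation}\label{Average}
h_\sigma(s):=\frac{\sigma}{s^\sigma}\int_0^st^{\sigma-1}h(t)\,dt\in(0,\infty],\qquad\sigma>0.
\end{equation}

\begin{theorem}\label{Th1}
Let $n\ge2$, $1<p<n$, and $\Omega$, $H$ and $f$ be as above. Assume that
\begin{equation}\label{Hyp}
h_{n/(n-p)}\text{ is nonincreasing in }(0,\infty).
\end{equation}
If $u$ is a positive, weak solution to \eqref{Eq}, then there exist $\lambda,\mu>0$ and $x_0\in\Ob$ such that $\Omega$ is a cone with vertex $x_0$,
$$u\equiv\lambda^{-\frac{n-p}{p^2}}u_{\mu,x_0}\qquad\text{and}\qquad f(s)=\lambda s^{p^*-1}\quad\forall s\in(0,\max u].$$
\end{theorem}

\begin{theorem}\label{Th2}
Let $\mathcal M$ be a smooth, connected, complete Riemannian manifold of dimension $n\ge2$ with nonnegative Ricci curvature, whose boundary is empty or has nonnegative second fundamental form. Let $1<p<n$ and $f$ be a positive, continuous function satisfying \eqref{Hyp}. If the equation $-\Delta_pu=f(u)$ with Neumann condition has a positive, weak solution on $\mathcal M$, then $\mathcal M$ is isometric to $\R^n$ or a closed half-space, and $u$ and $f$ are as in Theorem~\ref{Th1}.
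\end{theorem}

The exponent in \eqref{Hyp} cannot be lowered:

\begin{proposition}\label{Pr}
Let $n\ge2$, $1<p<n$ and $0<\sigma<n/(n-p)$. There exists a smooth, positive function $f$ such that $h_\sigma$ is finite and nonincreasing, and $-\Delta_pu=f(u)$ has a positive, radial solution in $\R^n$ on the range of which $h$ is not constant.
\end{proposition}

For $f(s)=s^{p^*-1}$, Theorem~\ref{Th1} gives the classification of \cite{CFR} without the energy assumption, for all $p$. As regards other nonlinearities, Tonelli's theorem gives
$$h_{\sigma'}=\frac{\sigma'}{\sigma}h_\sigma+\Big(1-\frac{\sigma'}{\sigma}\Big)(h_\sigma)_{\sigma'}\quad\text{if }0<\sigma'<\sigma,$$
so that the monotonicity of $h_\sigma$ becomes a weaker condition as $\sigma$ decreases. Thus \eqref{Hyp} holds whenever $h$ is nonincreasing, bounded or not. It also holds under the Pohozaev condition $sf(s)\le p^*\int_0^sf$, which corresponds to $\sigma=p^*$. The case where $h_{n/(n-p)}\equiv\infty$ is allowed, and there is then no solution. We do not claim that \eqref{Hyp} is necessary for each individual $f$.

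\smallskip
For the Laplace operator in $\R^n$, the case of a nonincreasing $h$ is due to Li and Zhang~\cite{LZ}. In the same setting, a strict integral condition of the type \eqref{Hyp} was introduced by Quittner and Souplet~\cite{QS}, and a classification under a non-strict condition was recently obtained in \cite{Dich}. We claim no novelty for Theorem~\ref{Th1} in this particular setting.

\smallskip
As in \cites{CFR,CMR,Ou,Vet24}, we work with the function $v=u^{-p/(n-p)}$ and an identity of the type used by Serrin and Zou~\cite{SZ}. We read it as saying that a function $P$ of $v$ and $\nabla v$ is a subsolution of a linear equation, as was done by Ciraolo, Farina and Polvara~\cite{CFP} and in \cites{SW,Zha,HSW}. As in \cites{Zha,HSW}, we also go through an estimate of Schoen type, namely \eqref{Schoen}. The main difficulty is that $\partial\Omega$ is not smooth and that \eqref{Hyp} provides no compactness for the rescalings of $f$. We therefore use no blow-up analysis. The key step is Lemma~\ref{LemKey}: around a point where $P$ is almost maximal, a sublevel set of $v$ has a component of controlled size. The maximum principle then yields another almost maximal point where $v$ is twice as large, and the argument can be repeated without loss.

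\section{Proof of Theorem~\ref{Th1}}\label{Sec2}

We set $p':=p/(p-1)$ and $b:=(n-p)/(p-1)$. A constant is called universal if it depends only on $n$, $p$ and $H$. Unless otherwise stated, $c$ and $C$ denote positive, universal constants. We define
$$V(\xi):=\frac1pH(-\xi)^p,\qquad a:=\nabla V,\qquad Lz:=\divergence a(\nabla z),$$
$$d_y(x):=H_0(y-x),\qquad B_r(y):=\{x\in\Ob:\,d_y(x)<r\}\quad\forall y\in\Ob.$$
The eigenvalues of $\nabla^2V(\xi)$ are comparable to $|\xi|^{p-2}$. Moreover, $d_y(x)$ is comparable to $|x-y|$, and $d_y\le d_y(z)+d_z$.

From now on, topological notions are relative to $\Ob$. An inequality $\divergence F\ge G$ in an open set $U\subseteq\Ob$ means that $-\int\ip{F}{\nabla\varphi}\ge\int G\varphi$ for all Lipschitz functions $\varphi\ge0$ with compact support in $U$. These functions need not vanish on $\partial\Omega$, so that \eqref{Eq} reads $L(-u)=f(u)$ in $\Ob$.

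\smallskip
We need three standard consequences of convexity. First, let $\psi$ be a $C^2$ function with $\psi'<0$. Then $a(-\nabla(\psi(d_y)))=|\psi'(d_y)|^{p-1}(x-y)/d_y$. Since $\ip{x-y}{\nu}\ge0$ on $\partial\Omega$, we have, away from $y$,
\begin{equation}\label{Comp}
L(-\psi(d_y))\le r^{1-n}\big(r^{n-1}|\psi'|^{p-1}\big)'\big|_{r=d_y}.
\end{equation}
Second,
\begin{equation}\label{Vol}
|B_s(y)|\ge(s/r)^n|B_r(y)|\quad\text{if }0<s\le r.
\end{equation}
Third, convex sets satisfy the $L^1$ Poincar\'e inequality with a constant bounded by their diameter~\cite{AD}. Together with \eqref{Vol}, this gives the scale-invariant Sobolev inequalities of dimension $n$ on balls, with universal constants~\cite{HK}. Moser's iteration, as in Trudinger~\cite{Tru}, then yields the weak Harnack inequality: if $w\ge0$ and $L(-w)\ge0$ in $B_{2r}(y)$, then
\begin{equation}\label{Harnack}
\Big(\fint_{B_r(y)}w^\gamma\Big)^{1/\gamma}\le C_\gamma\operatorname*{ess\,inf}_{B_r(y)}w\qquad\forall\gamma\in(0,n/b).
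\end{equation}
The same holds with $\gamma=1$ for nonnegative supersolutions of linear, uniformly elliptic equations in divergence form, with a constant which also depends on the ellipticity ratio.

\smallskip
Our first lemma concerns regularity up to the boundary. Its proof follows the approximation method used by Cianchi and Maz'ya~\cite{CM} and in \cites{CFR,CDGL}.

\begin{lemma}\label{LemReg}
Let $z\in W^{1,p}_{\loc}(\Ob)$ be such that $Lz=G\in L^\infty_{\loc}(\Ob)$. Then $X:=a(\nabla z)\in L^\infty_{\loc}(\Ob)\cap W^{1,2}_{\loc}(\Ob)$. Setting $W:=(\partial_jX_i)_{ij}$ and $A:=\nabla^2V(\nabla z)$, the matrix $A^{-1}W$ is symmetric a.e. in $\{\nabla z\ne0\}$, and
\begin{equation}\label{Bochner}
\divergence(WX-GX)\ge\Tr(W^2)-G^2\quad\text{in }\Ob.
\end{equation}
This inequality can be tested against nonnegative functions in $W^{1,2}\cap L^\infty$ with compact support.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemReg}]
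In this proof, constants only need to be independent of the index $j$. Let $\mathcal B_r$ be the Euclidean ball of radius $r$ around a fixed point of $\Omega$. Fix $R>0$ and $\chi\in C_c^\infty(\mathcal B_{5R})$ with $\chi=1$ in $\mathcal B_{4R}$. Set $\Omega':=\Omega\cap\mathcal B_{5R}$, $F:=(1-\chi)X$ and $\widetilde G:=\chi G+\ip{X}{\nabla\chi}$. Then
\begin{equation}\label{Reg1}
\int_{\Omega'}\ip{a(\nabla z)-F}{\nabla\varphi}=-\int_{\Omega'}\widetilde G\varphi\qquad\forall\varphi\in W^{1,p}(\Omega').
\end{equation}
Choose $F_j,G_j\in C_c^\infty(\Omega')$ converging to $F,\widetilde G$ in $L^{p'}$, such that $\int G_j=0$ and, in $\mathcal B_{3R}$, $F_j=0$ and $|G_j|\le C$. Choose smooth, bounded, convex domains $\Omega_j\supset\Omega'$ converging to $\Omega'$ in Hausdorff distance. Their Sobolev and Poincar\'e constants are uniformly bounded. Let $V_j$ be the mollification of $V$ at scale $1/j$, minus its first-order Taylor polynomial at $0$, and let $a_j:=\nabla V_j$. The eigenvalues of $\nabla^2V_j(\xi)$ are comparable to $(j^{-2}+|\xi|^2)^{(p-2)/2}$, and $|a_j(\xi)-a(\xi)|\le o(1)(1+|\xi|^{p-1})$. By minimization, there exists $z_j$ with zero mean such that
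\begin{equation}\label{Reg2}
\int_{\Omega_j}\ip{a_j(\nabla z_j)-F_j}{\nabla\varphi}=-\int_{\Omega_j}G_j\varphi\qquad\forall\varphi\in W^{1,p}(\Omega_j).
\end{equation}
The norms $\|z_j\|_{W^{1,p}(\Omega_j)}$ are bounded, and $z_j\in C^\infty(\overline{\Omega_j})$ by Lieberman's $C^{1,\alpha}$ estimate~\cite{Lie} and Schauder theory. We extend $z|_{\Omega'}$ to a function in $W^{1,p}(\R^n)$ and test \eqref{Reg1} and \eqref{Reg2} against $z_j-z$. Since $\ip{a_j(\xi)}{\xi}\ge0$ and $|\Omega_j\backslash\Omega'|\to0$, we get
$$\int_{\Omega'}\ip{a(\nabla z_j)-a(\nabla z)}{\nabla z_j-\nabla z}\le o(1).$$
Hence $\nabla z_j\to\nabla z$ in $L^p(\Omega')$ and, up to a subsequence, a.e.

Let $X_j:=a_j(\nabla z_j)$, $A_j:=\nabla^2V_j(\nabla z_j)$ and $W_j:=A_j\nabla^2z_j$. Then
\begin{equation}\label{Reg3}
\Tr(W_j^2)=\big|A_j^{-1/2}W_jA_j^{1/2}\big|^2\ge c|W_j|^2.
\end{equation}
In $\Omega_j\cap\mathcal B_{3R}$, we have the pointwise identities $\Tr W_j=G_j$ and
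\begin{equation}\label{Reg4}
\divergence(W_jX_j-G_jX_j)=\Tr(W_j^2)-G_j^2.
\end{equation}
On $\partial\Omega_j\cap\mathcal B_{3R}$, the field $X_j$ is tangent, so $\ip{W_jX_j}{\nu}=-\mathrm{II}(X_j,X_j)\le0$, where $\mathrm{II}$ is the second fundamental form. Therefore, for all Lipschitz $\varphi\ge0$ supported in $\mathcal B_{3R}$,
\begin{equation}\label{Reg5}
\int_{\Omega_j}\varphi\big(\Tr(W_j^2)-G_j^2\big)+\int_{\Omega_j}\ip{W_jX_j-G_jX_j}{\nabla\varphi}\le0.
\end{equation}
Let $e_j:=\max(V_j(\nabla z_j),1)^{2/p'}$. In $\{e_j>1\}$, we have $|X_j|^2\le Ce_j$, and $W_jX_j=A_j\nabla(V_j(\nabla z_j))$ is the image of $\nabla e_j$ under a uniformly elliptic matrix. Taking $\varphi=\eta^2(e_j-t)_+$, with $t\ge1$ and $\eta$ a cutoff function, we obtain
$$\int_{\Omega_j}\eta^2|\nabla(e_j-t)_+|^2\le C\int_{\Omega_j}|\nabla\eta|^2(e_j-t)_+^2+C\int_{\{e_j>t\}}\eta^2e_j.$$
Since $e_j$ is bounded in $L^{p'/2}$, De Giorgi's iteration shows that $e_j$, and so $X_j$, is uniformly bounded in $\Omega_j\cap\mathcal B_{2R}$. Taking $\varphi=\eta^2$ and using \eqref{Reg3}, we then see that $W_j$ is bounded in $L^2(\Omega_j\cap\mathcal B_R)$.

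It follows that $X\in L^\infty\cap W^{1,2}(\Omega\cap\mathcal B_R)$ and $W_j\rightharpoonup W$ in $L^2(\Omega\cap\mathcal B_R)$. In $\{\nabla z\ne0\}$, the conjugations by $A_j^{1/2}$ are uniformly bounded and converge a.e. Thus the symmetric matrices $A_j^{-1/2}W_jA_j^{1/2}$ converge weakly to $A^{-1/2}WA^{1/2}$ in this set. In $\{\nabla z=0\}=\{X=0\}$, we have $W=0$ a.e. This proves the symmetry of $A^{-1}W$ and, by \eqref{Reg3}, the lower semicontinuity of $\int\varphi\Tr(W_j^2)$ for $\varphi$ supported in $\mathcal B_R$. The other terms in \eqref{Reg5} converge, which gives \eqref{Bochner}. The last assertion follows by density.
\end{proof}

From now on, $u$ is as in Theorem~\ref{Th1}. By \eqref{Harnack}, $u$ is locally bounded away from zero, so $f(u)\in L^\infty_{\loc}(\Ob)$. Hence $u$ is locally Lipschitz in $\Ob$ by Lemma~\ref{LemReg}, and $u\in C^1(\Omega)$ by the results of DiBenedetto~\cite{DiB} and Tolksdorf~\cite{Tol}. We define
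$$v:=u^{-\frac{p}{n-p}},\qquad X:=a(\nabla v),\qquad q:=\frac{\ip{X}{\nabla v}}{p'}=\frac{H(-\nabla v)^p}{p'}.$$
Then \eqref{Eq} becomes
\begin{equation}\label{Eqv}
\divergence X=g:=\frac{n(q+k(v))}{v},\quad\text{where }k(t):=\frac1n\Big(\frac{p}{n-p}\Big)^{p-1}h\big(t^{-\frac{n-p}{p}}\big).
\end{equation}
We let $W$ and $A$ be given by Lemma~\ref{LemReg} with $z=v$. Since $\Tr W=g>0$ and $W=0$ a.e. in $\{X=0\}$, we have $\nabla v\ne0$ a.e.

\smallskip
The next lemma, in the spirit of Hadamard's three-spheres theorem, does not use \eqref{Hyp}.

\begin{lemma}\label{LemRad}
For $y\in\Ob$ and $r>0$, let
$$S(r)=S_y(r):=\max_{\overline{B_r(y)}}v,\qquad T:=\frac{(S')^p}{p'S},\qquad Z(r):=\frac{(p'S(r))^{p-1}}{r^p}.$$
Then $S$ is locally Lipschitz, increasing and unbounded, and $Z$ is nonincreasing. Outside a countable set, $S'$ exists and is positive, the function $r^{n-1}S^{-n/p'}(S')^{p-1}$ is nondecreasing, and
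\begin{equation}\label{Rad}
T+n\int_S^\infty\frac{k(t)}{t^2}\,dt\le(1+b)Z.
\end{equation}
Moreover, if $q\le D(v)$ in $\Omega\cap B_R(y)$ for a continuous function $D$, then
\begin{equation}\label{Slope}
ST\le D(S)\quad\text{a.e. in }(0,R).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemRad}]
Let $m(r):=S(r)^{-(n-p)/p}$ be the minimum of $u$ in $\overline{B_r(y)}$. This function is continuous. By \eqref{Harnack} and since $f>0$, $u$ has no local minimum. Hence $m$ is decreasing, $m(r)$ is attained on $\{d_y=r\}$, and $\Omega$ is unbounded.

Let $0<r_1<r_2$ and $\psi\in C^2([r_1,r_2])$ be such that $\psi'<0$ and $\psi\le m$, with equality somewhere but not at the endpoints. We claim that
\begin{equation}\label{Touch}
r^{1-n}\big(r^{n-1}|\psi'|^{p-1}\big)'\ge f(m)\quad\text{at some point where }\psi=m.
\end{equation}
Indeed, $\psi(d_y)\le u$ in $\{r_1\le d_y\le r_2\}$, with equality on a nonempty, compact subset of $\{r_1<d_y<r_2\}$. If \eqref{Touch} fails, then by \eqref{Comp}, $L(-u)-L(-\psi(d_y))$ is bounded below by a positive constant near this subset. Testing against $(\psi(d_y)-u+\varepsilon)_+$ for small $\varepsilon>0$ contradicts the monotonicity of $a$.

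Applying \eqref{Touch} to functions of the form $\alpha+\beta r^{-b}$, we see that $m$ is a concave function of $r^{-b}\in(0,\infty)$. It follows that $m$ is locally Lipschitz and that $r^{n-1}|m'|^{p-1}$ is positive and nondecreasing. Since $m>0$, concavity also gives $r|m'|\le bm$, that is,
$$T/Z=\big(rS'/(p'S)\big)^p\le1\qquad\text{and}\qquad Z'\le0.$$
At almost every $r$, the function $m$ has a second-order Taylor expansion, and \eqref{Touch} applied to parabolas gives
\begin{equation}\label{Super}
\big(r^{n-1}|m'|^{p-1}\big)'\ge r^{n-1}f(m).
\end{equation}
If $\inf m>0$, then $r^{n-1}|m'|^{p-1}$ grows at least like $r^n$, which contradicts $r|m'|\le bm$. Hence $S$ is unbounded. In terms of $S$, \eqref{Super} reads
$$\big((S')^{p-1}\big)'+\frac{n-1}{r}(S')^{p-1}\ge nT+\frac{nk(S)}{S}.$$
Since $1+b=(n-1)/(p-1)$, this implies that a.e.,
$$T'=\frac{S'}{S}\Big(\big((S')^{p-1}\big)'-T\Big)\ge(1+b)\frac TZZ'+\frac{nk(S)S'}{S^2}\ge(1+b)Z'+\frac{nk(S)S'}{S^2}.$$
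The function $T$ is the product of a positive, locally Lipschitz function and a nondecreasing one, so the singular part of its derivative is nonnegative. Integrating from $r$ to $R$, using $T(R)\le Z(R)$ and letting $R\to\infty$, we obtain \eqref{Rad}.

Finally, let $x$ be such that $d_y(x)=r$ and $v(x)=S(r)$. The gradient bound along the segment from $y$ to $x$ gives $S(r)-S(r-s)\le s(p'D(S(r)))^{1/p}+o(s)$ as $s\to0^+$, which proves \eqref{Slope}.
\end{proof}

We now introduce the functions
$$\kappa(t):=\frac np\,t^{n/p}\int_t^\infty\frac{k(s)}{s^{n/p+1}}\,ds\qquad\text{and}\qquad J(t):=(p-1)\int_t^\infty\frac{\kappa(s)}{s^2}\,ds.$$
By Tonelli's theorem, $n\int_t^\infty k(s)s^{-2}ds=p\kappa(t)/t+bJ(t)$. Hence \eqref{Rad} shows that $\kappa$ and $J$ are finite and
\begin{equation}\label{Rad2}
T+\frac{p\kappa(S)}{S}+bJ(S)\le(1+b)Z.
\end{equation}
In particular,
\begin{equation}\label{Rad3}
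\kappa(S(r))\le C\big(S(r)/r\big)^p\qquad\forall r>0.
\end{equation}
Up to a positive factor, $\kappa(t)$ equals $h_{n/(n-p)}(t^{-(n-p)/p})$. Therefore, \eqref{Hyp} gives
\begin{equation}\label{Kappa}
0\le pt\kappa'=n(\kappa-k)\le n\kappa\qquad\text{and}\qquad-tJ'=\frac{(p-1)\kappa}{t}\le J.
\end{equation}
We define
\begin{equation}\label{DefP}
P:=\frac{q+p\kappa(v)}{v}-J(v).
\end{equation}
When $f$ is the critical power, $P=g/n$. In general, $P$ may change sign. It is continuous in $\Omega$ and locally bounded in $\Ob$. We extend it to $\partial\Omega$ by taking upper limits from inside, so that it is upper semicontinuous in $\Ob$.

\begin{lemma}\label{LemP}
Let $E:=W-\frac gn\Id$ and $Y:=EX+\frac{(n-1)p}{n}\kappa'(v)X$. Then $P\in W^{1,2}_{\loc}(\Ob)$, $(p-1)Y=vA\nabla P$, $\Tr(E^2)\ge c|E|^2$ and
\begin{equation}\label{Main}
\divergence\big(v^{1-n}Y\big)\ge v^{1-n}Q,\quad\text{where }Q:=\Tr(E^2)+\frac{(n-1)p\,\kappa'(v)k(v)}{v}.
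\end{equation}
Consequently,
\begin{enumerate}
\item[(i)]$\divergence\big(\mathbf 1_{\{P>t\}}v^{2-n}A\nabla P\big)\ge0$ for all $t\in\R$,
\item[(ii)]$\sup_UP\le\max_{\partial U}P$ for all nonempty, bounded, open sets $U\subset\Ob$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemP}]
We have $q=V^*(X)$, where $V^*(x)=H_0(-x)^{p'}/p'$ is the Legendre transform of $V$. Hence $q\in W^{1,2}_{\loc}(\Ob)$ and $\nabla q=W^t\nabla v$. Let $\Gamma:=(q+\kappa(v))/v$. By \eqref{Kappa}, we have $g=n\Gamma-p\kappa'$, and
\begin{align*}
v\nabla P&=W^t\nabla v+(p\kappa'-\Gamma)\nabla v,\\
v\nabla(\Gamma-P)&=-(p-1)\kappa'\nabla v,\\
Y&=WX+(p\kappa'-\Gamma)X=WX-gX+(n-1)\Gamma X.
\end{align*}
Since $AW^t=WA$ and $A\nabla v=(p-1)X$, we get $vA\nabla P=(p-1)Y$. We also get $\ip{Y}{\nabla v}=v\ip{X}{\nabla P}$. It then follows from \eqref{Bochner} and \eqref{Eqv} that
\begin{align*}
v^{n-1}\divergence\big(v^{1-n}Y\big)&\ge\Tr(W^2)-g^2+(n-1)\Gamma g+(n-1)\ip{X}{\nabla(\Gamma-P)}\\
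&=\Tr(E^2)+\frac{n-1}{n}g(n\Gamma-g)-(n-1)p\kappa'\frac qv=Q.
\end{align*}
The inequality $\Tr(E^2)\ge c|E|^2$ is obtained as in \eqref{Reg3}, so $Q\ge0$.

Since $\ip{Y}{\nabla P}\ge0$, we obtain (i) by testing \eqref{Main} against $\varphi\min(j(P-t)_+,1)$ and letting $j\to\infty$. If $t>\max_{\partial U}P$, then $(P-t)_+\mathbf 1_U$ is an admissible test function, and \eqref{Main} shows that its gradient vanishes. Since $\Omega$ is connected and unbounded, this function is zero, which proves (ii).
\end{proof}

\begin{lemma}\label{LemPos}
We have $\sup P>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemPos}]
Assume that $P\le0$ and fix $y\in\Ob$. We view $Z$, $T$ and $J=J(S)$ as functions of $\tau:=\ln S(r)$, which is a locally bi-Lipschitz change of variable, and we denote derivatives in $\tau$ by dots. Then
\begin{equation}\label{Pos1}
-\frac{\dot Z}{Z}=(p-1)\Big(\Big(\frac ZT\Big)^{1/p}-1\Big)\ge\frac1{p'}\ln\frac ZT\ge\frac1{p'}\Big(1-\frac TZ\Big).
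\end{equation}
Let $\alpha:=-\dot J/J=(p-1)\kappa(S)/(SJ)$. By \eqref{Slope} and \eqref{DefP}, we have $T\le(1-p'\alpha)J$, so that $\ln(J/T)\ge p'\alpha+(p'\alpha)^2/2$. Therefore, $\zeta:=\ln(Z/J)$ satisfies
$$\dot\zeta\le-\frac1{p'}\Big(\zeta+\ln\frac JT\Big)+\alpha\le-\frac{\zeta}{p'}-\frac{\alpha^2}{2}.$$
Since $J\to0$ as $\tau\to\infty$, we have $\int^\infty\alpha\,d\tau=\infty$. The Cauchy--Schwarz inequality then gives $\int^\infty e^{\tau/p'}\alpha^2d\tau=\infty$. Hence $e^{\tau/p'}\zeta\to-\infty$, and so $Z<J$ for all large $\tau$.

For such $\tau$, \eqref{Rad2} gives $T+p\kappa(S)/S\le Z$, and \eqref{Pos1} then gives $-\dot Z\ge(p-1)\kappa(S)/S=-\dot J$. Integrating from $\tau$ to $\infty$, we obtain $Z\ge J$, a contradiction.
\end{proof}

For $M>0$, we define
$$N_M(t):=M+J(t),\quad D_M(t):=tN_M(t)-p\kappa(t),\quad\ell_M(t):=\Big(\frac{t^{p-1}}{N_M(t)}\Big)^{1/p},$$
and we omit the index $M$ when possible. Thus $q=D(v)-v(M-P)$ in $\Omega$. By \eqref{Kappa},
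\begin{equation}\label{Ell}
0\le-tN'\le N,\qquad\frac1{p'}\le\frac{t\ell'}{\ell}\le1\qquad\text{and}\qquad|D'|\le CN.
\end{equation}
If $P<M$ in $B_R(y)$, then $D>0$ in $[v(y),S_y(R))$. On this interval, we set
$$\mathcal R(t):=\frac{t(p'D(t))^{1/p'}}{D(t)+\kappa(t)}\qquad\text{and}\qquad\rho_M(t):=\mathcal R(v(y))+\int_{v(y)}^t\frac{ds}{(p'D(s))^{1/p}}.$$
For $t>v(y)$, we let $U(y,t)$ be the connected component of $\{v<t\}$ which contains $y$.

\begin{lemma}\label{LemComp}
For each $\delta>0$, there exists $\theta=\theta(n,p,H,\delta)>0$ with the following property. If $M>0$, $P<M$ in $B_{4r}(y)$, $v(y)<t<S_y(4r)$,
$$\rho_M(S_y(r))\ge\delta r\qquad\text{and}\qquad\rho_M(t)\le\theta r,$$
then $U(y,t)\subseteq B_r(y)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemComp}]
We have
\begin{equation}\label{Dprime}
sD'(s)=D+\kappa-ps\kappa'=D+\kappa-n(\kappa-k).
\end{equation}
Since $\kappa'\ge0$, it follows that
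$$\frac{\mathcal R'(s)}{\mathcal R(s)}=\frac{D+\kappa}{p'sD}-(p-1)\kappa'\Big(\frac1D-\frac1{D+\kappa}\Big)\le\frac{D+\kappa}{p'sD}=\frac{\rho'(s)}{\mathcal R(s)}.$$
Hence $\mathcal R\le\rho$. Let $\varrho:=\rho(\max(v,v(y)))$ in $B_{4r}(y)$. In $\{v>v(y)\}$, we have $H(-\nabla\varrho)^p=q/D\le1$ and $g\ge nq(D+k)/(vD)$. Using \eqref{Dprime}, we obtain in this set
$$L\varrho=(p'D)^{-1/p'}\Big(g-\frac{qD'}{D}\Big)\ge\frac{n-1}{\mathcal R(v)}\,\frac qD\ge\frac{n-1}{\varrho}\ip{a(\nabla\varrho)}{\nabla\varrho}.$$
This means that $L(-\varrho^{-b})\ge0$ there. By multiplying the test functions by $\min(j(v-v(y)-1/j)_+,1)$ and letting $j\to\infty$, we see that this inequality holds in all of $B_{4r}(y)$. Now \eqref{Harnack} with $b\gamma=n-1/2$ gives
\begin{equation}\label{Small}
\big|\{\varrho\le2\theta r\}\cap B_{2r}(y)\big|\le C(\theta/\delta)^{n-1/2}\,|B_{2r}(y)|.
\end{equation}

Assume that $\theta<1/2$ and $U(y,t)\not\subseteq B_r(y)$. By connectedness, there exist points $x_i\in U(y,t)$ with $d_y(x_i)=i\theta r$ for all integers $0\le i\le1/\theta$. For a small universal $c$, the balls $B_{c\theta r}(x_i)$ are pairwise disjoint and contained in $\{\varrho\le2\theta r\}\cap B_{2r}(y)$. By \eqref{Vol}, each of them has measure at least $c\theta^n|B_{2r}(y)|$. Thus \eqref{Small} gives $\theta^{n-1}\le C(\theta/\delta)^{n-1/2}$, which is false for small $\theta$.
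\end{proof}

We now come to the key step.

\begin{lemma}\label{LemKey}
There exist universal constants $\varepsilon\in(0,1)$ and $\Lambda>1$ with the following property. Let $M>0$, $y\in\Ob$ and $r:=\Lambda\ell_M(v(y))$. If $P<M$ in $B_{8r}(y)$ and $P(y)\ge(1-\varepsilon)M$, then $U(y,2v(y))\subseteq B_r(y)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemKey}]
Replacing $v$ by $v(\beta\,\cdot)/\alpha$ and changing $\Omega$ and $f$ accordingly preserves our assumptions and multiplies $P$ and $J(v)$ by $\beta^p\alpha^{1-p}$. We may thus assume that $v(y)=N(1)=\ell(1)=1$. We write $S=S_y$. Since $q\le vN(v)=(v/\ell(v))^p$, \eqref{Ell} gives
\begin{equation}\label{Lip}
|\nabla(\ell(v))|\le C\quad\text{in }B_{8\Lambda}(y).
\end{equation}
We choose $\Lambda$ and $\varepsilon$ at the end, and no other constant depends on them.

\smallskip\noindent
{\bf Step 1.} {\it For each $\eta\in(0,1)$, there exists $c_\eta>0$ such that}
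\begin{equation}\label{Nondeg}
D(t)\ge c_\eta tN(t)\qquad\forall t\in[1+\eta,S(8\Lambda)).
\end{equation}
Write $t=S(s)$. By continuity, it suffices to consider almost every $s$. We may assume that $p\kappa(t)\ge tN(t)/2$, since \eqref{Nondeg} is clear otherwise. Then \eqref{Rad3} gives $s\le C\ell(t)$. Let $s_0\in(0,s)$ be such that $S(s_0)=t/(1+\eta/2)$. By \eqref{Ell} and \eqref{Lip},
$$Cs_0\ge\ell(S(s_0))-\ell(1)\ge c_\eta\ell(t).$$
Thus $s_0$ and $s$ are comparable, and the monotonicity in Lemma~\ref{LemRad} gives $S'\le C_\eta S'(s)$ in $(s_0,s)$. By integration, $S'(s)\ge c_\eta t/\ell(t)$. Now \eqref{Nondeg} follows from \eqref{Slope}.

\smallskip\noindent
{\bf Step 2.} {\it There exist a universal $c_1\in(0,1/2)$ and a point $y_0$ such that $d_y(y_0)\le C$, $1\le v(y_0)\le2$, $P(y_0)\ge P(y)$ and}
\begin{equation}\label{Nondeg2}
D(t)\ge c_1tN(t)\qquad\forall t\in[(1-c_1)v(y_0),S(8\Lambda)).
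\end{equation}
Let $\tau\in(0,1/2)$ be a universal constant fixed below. If $D(1)\ge\tau$, then we take $y_0:=y$. In this case, \eqref{Nondeg2} follows from $|D'|\le CN$ for $t$ close to $1$, and from Step~1 for larger $t$.

If $D(1)<\tau$, then $p\kappa(1)\ge1/2$. Since $\kappa$ is nondecreasing, \eqref{Rad3} gives $S(r_*)\ge2$ for a universal $r_*$. We require $\Lambda\ge r_*$. For $t\in[1,2]$, we have $D_{M+\tau}(t)=D(t)+\tau t\in[\tau,3]$. Moreover, $D_{M+\tau}(1)\le2\tau$. Therefore,
$$\rho_{M+\tau}(S(r_*))\ge c\qquad\text{and}\qquad\rho_{M+\tau}(1+\tau)\le C\tau^{1/p'},$$
with $c$ and $C$ independent of $\tau$. We fix $\tau$ so small that Lemma~\ref{LemComp}, applied with $M+\tau$, gives $U(y,1+\tau)\subseteq B_{r_*}(y)$. By Lemma~\ref{LemP}~(ii), there exists $y_0\in\partial U(y,1+\tau)$ with $P(y_0)\ge P(y)$. Since $v(y_0)=1+\tau$, \eqref{Nondeg2} follows from Step~1 with $\eta=\tau/2$.

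\smallskip\noindent
{\bf Step 3.} {\it There exist universal constants $\varepsilon_1,c_2\in(0,1)$ and $C_2>1$ with the following property. If $t:=v(z)\ge v(y_0)$, $B_{\ell(t)}(z)\subseteq B_{8\Lambda}(y)$ and $M-P(z)\le\varepsilon_1M$, then there exists $z'\in B_{\ell(t)}(z)$ such that}
$$(1+c_2)t\le v(z')\le2t\qquad\text{\it and}\qquad M-P(z')\le C_2(M-P(z)).$$
By \eqref{Ell} and \eqref{Lip}, we can choose $s=c\ell(t)\le\ell(t)/6$ such that $|v-t|\le c_1t$ in $B_{6s}(z)$. In this ball, $N(t)/2\le N(v)\le2N(t)$. Let
$$w:=\min\big(M-P,\,c_1N(t)/4\big)>0.$$
Where $w<c_1N(t)/4$, \eqref{Nondeg2} gives $q\ge c_1vN(t)/4$. Hence $|\nabla v|$ is comparable to $t/s$ in this set, and $v^{2-n}A$ is a constant multiple of a matrix with universal ellipticity bounds. Elsewhere, $\nabla w=0$ a.e., and we replace this matrix by the identity. By Lemma~\ref{LemP}~(i), $w$ is then a supersolution of a uniformly elliptic equation in $B_{6s}(z)$. The definition of $P$ on $\partial\Omega$ ensures that its essential infimum in $B_{3s}(z)$ is at most $w(z)$. Therefore,
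\begin{equation}\label{Mean}
\fint_{B_{3s}(z)}w\le C(M-P(z))\le C\varepsilon_1N(t).
\end{equation}
For small $\varepsilon_1$, it follows that $|\nabla v|\ge ct/s$ on at least half of $B_{s/2}(z)$.

In $B_{2s}(z)$, the function $\widetilde w:=S_z(2s)-v$ satisfies $0<\widetilde w\le t$ and $L(-\widetilde w)\ge0$. We test this inequality against $\varphi^p\widetilde w^{-\gamma}$, where $\gamma:=(p-1)/2$ and $\varphi$ is a cutoff function between $B_{s/2}(z)$ and $B_s(z)$. Using Young's inequality and \eqref{Harnack}, we get
$$ct^\gamma\le s^p\fint_{B_{s/2}(z)}\widetilde w^{-1-\gamma}|\nabla v|^p\le C\fint_{B_s(z)}\widetilde w^\gamma\le C\widetilde w(z)^\gamma.$$
Thus $S_z(2s)\ge(1+2c_2)t$ for a universal $c_2$. By \eqref{Lip}, $v\ge(1+c_2)t$ in a ball of radius $cs$ contained in $B_{3s}(z)$. By \eqref{Vol} and \eqref{Mean}, this ball contains a point $z'$ where $w(z')\le C_2(M-P(z))$. If $C_2\varepsilon_1<c_1/4$, then $w(z')=M-P(z')$, which ends Step~3.

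\smallskip\noindent
{\bf Step 4.} {\it Conclusion.} Fix an integer $j$. If $\varepsilon\le\varepsilon_1C_2^{-j}$ and $\Lambda$ is large enough in terms of $j$ and universal constants, then we can apply Step~3 $j$ times, starting from $y_0$. We obtain points $y_i$, $0\le i\le j$, such that $t_i:=v(y_i)\in[(1+c_2)^i,2^{i+1}]$. By \eqref{Ell}, we have $1\le\ell(t_i)\le t_i$ and $\ell(t_{i+1})\ge(1+c_2)^{1/p'}\ell(t_i)$. Hence
$$d_y(y_i)\le r_i:=C_3\ell(t_i)$$
for a universal $C_3$, independent of $j$. Let $i_0$ be the smallest integer such that $(1+c_2)^{i_0}\ge2$, and assume that $j\ge i_0$. Since $D(1)+p\kappa(1)=1$, we have $\mathcal R(1)\le C$. By \eqref{Slope}, $\rho_M\circ S$ is $1$-Lipschitz, so
$$\rho_M(2)\le\rho_M(S(r_{i_0}))\le\mathcal R(1)+r_{i_0}\le C_4.$$
On the other hand,
$$\rho_M(S(r_j))\ge\int_{t_j/2}^{t_j}\frac{ds}{(p'sN(s))^{1/p}}\ge c\ell(t_j)=\delta r_j.$$
The constants $C_4$ and $\delta$ are universal and independent of $j$. Let $\theta$ be given by Lemma~\ref{LemComp} for this $\delta$. We now fix $j\ge i_0$ such that $\theta C_3(1+c_2)^{j/p'}\ge C_4$, and then $\varepsilon$ and $\Lambda\ge C_32^{j+1}$ as above. Then $\rho_M(2)\le\theta r_j$, and Lemma~\ref{LemComp} gives $U(y,2)\subseteq B_{r_j}(y)\subseteq B_\Lambda(y)$.
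\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
We first iterate Lemma~\ref{LemKey}. Let $M>0$, $R\in(0,\infty]$ and $y\in\Ob$ be such that
\begin{equation}\label{Almost}
P<M\text{ in }B_R(y)\qquad\text{and}\qquad P(y)\ge(1-\varepsilon)M.
\end{equation}
Set $y_0:=y$, $t_j:=2^jv(y)$ and $\ell_j:=\ell_M(t_j)$. By \eqref{Ell},
\begin{equation}\label{Sum}
\ell_0+\dots+\ell_j\le C\ell_j\le C\big(t_j^{p-1}/M\big)^{1/p}.
\end{equation}
As long as $8\Lambda(\ell_0+\dots+\ell_j)\le R$, Lemmas~\ref{LemKey} and~\ref{LemP}~(ii) give by induction
\begin{equation}\label{Uj}
U_j:=U(y_j,t_{j+1})\subseteq B_{\Lambda\ell_j}(y_j)
\end{equation}
and a point $y_{j+1}\in\partial U_j$ such that $v(y_{j+1})=t_{j+1}$ and $P(y_{j+1})\ge P(y)$. If $R<\infty$, then at the first index $j$ for which this condition fails, we have $y_j\in B_R(y)$ and $R\le C\ell_j$. Therefore,
\begin{equation}\label{Growth}
MR^p\le CS_y(R)^{p-1}.
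\end{equation}

\smallskip\noindent
{\bf The function $P$ is bounded above.} We claim that
\begin{equation}\label{Schoen}
P(x)\le CR^{-p}S_x(R)^{p-1}\qquad\forall x\in\Ob,\ R>0.
\end{equation}
We may assume that $P(x)>0$, and we use the classical point selection argument. The upper semicontinuous function $(R-d_x)^pP_+$ attains its maximum over $\overline{B_R(x)}$ at a point $y\in B_R(x)$. Let $\beta\in(0,1)$ be such that $(1-\beta)^p=1-\varepsilon$. Then \eqref{Almost} holds with $M:=P(y)/(1-\varepsilon)$ in the ball of center $y$ and radius $\beta(R-d_x(y))$, which is contained in $B_R(x)$. By \eqref{Growth},
$$R^pP(x)\le(R-d_x(y))^pP(y)\le CS_x(R)^{p-1},$$
which proves \eqref{Schoen}. Fix $o\in\Ob$. The monotonicity of $Z$ gives
$$S_x(R)\le S_o(R+d_o(x))\le S_o(1)(R+d_o(x))^{p'}\qquad\forall R\ge1.$$
Letting $R\to\infty$ in \eqref{Schoen}, we obtain $P\le CS_o(1)^{p-1}$ in $\Ob$.

\smallskip\noindent
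{\bf The function $Q$ vanishes.} By Lemma~\ref{LemPos}, we now have $0<\sup P<\infty$. Hence \eqref{Almost} holds with $R=\infty$ for some $y$ and some $M$ slightly larger than $\sup P$, and \eqref{Uj} holds for all $j$. The set $\overline{U_j}$ is connected, contains $y_{j+1}$ and lies in $\{v<t_{j+2}\}$, so $U_j\subseteq U_{j+1}$. Thus $U_j=U(y,t_{j+1})$, and these sets exhaust $\Ob$.

We now allow $C$ to depend on $u$, $f$, $M$ and $y$. By \eqref{Sum} and \eqref{Uj}, we have $|U_j|\le Ct_j^{n/p'}$. The functions
$$\eta_j:=\min(1,2-v/t_j)\mathbf 1_{U_j}$$
are Lipschitz, have compact support and converge pointwise to $1$. In $\{v\ge t_0\}$, we have $q/v+\kappa'(v)\le CN_M(t_0)$. Hence $|\ip{Y}{\nabla\eta_j}|\le C(|E|+1)$. Testing \eqref{Main} against $\eta_j^2$, we obtain
$$\int_\Omega\eta_j^2v^{1-n}Q\le C\int_{U_j\cap\{v\ge t_j\}}\eta_jv^{1-n}(|E|+1).$$
Since $Q\ge c|E|^2$, Young's inequality gives
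$$\int_\Omega\eta_j^2v^{1-n}Q\le Ct_j^{1-n}|U_j|\le Ct_j^{1-n/p}\longrightarrow0\quad\text{as }j\to\infty.$$
Therefore, $Q=0$ a.e. in $\Omega$.

\smallskip\noindent
{\bf Conclusion.} Since $k>0$, we obtain $E=0$ and $\kappa'(v)=0$. By \eqref{Kappa}, $k$ and $\kappa$ are equal to the same constant $k_0>0$ on the range of $v$, which is an unbounded interval. This means that $f(s)=\lambda s^{p^*-1}$ on the range of $u$, where $\lambda:=n((n-p)/p)^{p-1}k_0$. It also gives $P=(q+k_0)/v=g/n$. Moreover, $Y=0$, so that $P$ is a positive constant and
\begin{equation}\label{Final}
W=P\Id.
\end{equation}
Hence $X=P\,(x-x_0)$ for some $x_0\in\R^n$, and
$$v=\frac{k_0+V^*(X)}{P}=\frac{k_0}{P}+\frac{P^{1/(p-1)}}{p'}H_0(x_0-x)^{p'}.$$
This is the asserted formula for $u$, with $\mu:=(p'k_0)^{1/p'}/P$. Finally, the weak form of \eqref{Eqv} now reads $\int_\Omega\divergence(\varphi\,(x-x_0))=0$ for all $\varphi\in C_c^\infty(\R^n)$. Thus $\mathbf 1_\Omega$ is invariant under the dilations centered at $x_0$, and so $\Omega$ is a cone with vertex $x_0$.
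\end{proof}

\section{Proofs of Theorem~\ref{Th2} and Proposition~\ref{Pr}}

\begin{proof}[Proof of Theorem~\ref{Th2}]
We follow Section~\ref{Sec2} with $\Ob$ replaced by $\mathcal M$, $H$ by the Riemannian norm, $d_y$ by the distance to $y$, segments by minimizing geodesics and $W$ by the covariant derivative of $X$. Up to \eqref{Final}, the geometry enters only through \eqref{Comp}, \eqref{Vol}, \eqref{Harnack}, the bound $|B_r(y)|\le Cr^n$ and Lemma~\ref{LemReg}.

Since the boundary is empty or convex, any two interior points are joined by a minimizing geodesic which lies in the interior (see \cite{BCGS}). The usual comparison arguments in polar coordinates therefore apply. They give the Bishop--Gromov inequalities and the Poincar\'e inequality on balls (see \cite{Sal}), and hence \eqref{Harnack}. They also give \eqref{Comp}: when integrating by parts along each geodesic from $y$, the term at the cut point or boundary point has the favorable sign. Centers $y\in\partial\mathcal M$ are obtained as limits of interior ones.

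In the proof of Lemma~\ref{LemReg}, we take for $\Omega_j=\Omega'$ a fixed smooth, relatively compact domain whose closure contains the geodesic ball $\mathcal B_{5R}$. We take $V_j(\xi):=((j^{-2}+|\xi|^2)^{p/2}-j^{-p})/p$. The convexity of $\partial\Omega_j$ is then needed only in $\mathcal B_{3R}$, where this boundary coincides with $\partial\mathcal M$. The right-hand side of \eqref{Reg4} contains the additional term $\Ric(X_j,X_j)\ge0$, so \eqref{Reg5} and the rest of the proof are unchanged.

We thus obtain \eqref{Final}, that is, $\nabla X=P\Id$ with a constant $P>0$. Hence $X$ is smooth, and it is tangent to $\partial\mathcal M$ by the Neumann condition. Along an orbit of $X$, its norm is a multiple of $e^{Pt}$, so the flow is complete. At time $t$, this flow multiplies distances by $e^{Pt}$. The map at time $-1$ is therefore a contraction and has a fixed point $x_0$. It follows that $(\mathcal M,x_0)$ is isometric to its rescalings by the factors $e^{Pj}$, and hence to its tangent cone at $x_0$. This cone is $\R^n$ or a closed half-space, and Theorem~\ref{Th1} applies.
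\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr}]
Let $\sigma_0:=n/(n-p)$, and let $\phi\in C_c^\infty((1,2))$ be nonnegative and not identically zero. We define $f(s):=s^{p^*-1}h(s)$, where
$$h(s):=K-\int_0^st^{-\sigma}\phi'(t)\,dt$$
and $K$ is so large that $h>0$. The function $h$ is constant in $(0,1]$ and in $[2,\infty)$. Integration by parts gives $sh_\sigma'(s)=-\sigma s^{-\sigma}\phi(s)\le0$ and
\begin{equation}\label{Sign}
\int_1^2s^{\sigma_0}h'(s)\,ds=(\sigma_0-\sigma)\int_1^2s^{\sigma_0-\sigma-1}\phi(s)\,ds>0.
\end{equation}
For small $\mu>0$, let $u=u(r)$ be the Euclidean bubble $h(2)^{-(n-p)/p^2}u_{\mu,0}$ up to the radius $r_\mu$ where it takes the value $2$. We continue $u$ as a radial, decreasing solution of $-\Delta_pu=f(u)$ for as long as it remains positive. As $\mu\to0$, we have $r_\mu\to0$ and $r_\mu u'(r_\mu)\to-2b$. By continuous dependence for ordinary differential equations, $u(r_\mu r)\to2r^{-b}$ in $C^1_{\loc}([1,\infty))$. Hence $u$ takes each value $s\in[1,2]$ at a radius $r_\mu((2/s)^{1/b}+o(1))$, uniformly in $s$.

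The Pohozaev function
$$\mathcal P(r):=r^n\Big(\frac{|u'|^p}{p'}+\frac{uf(u)}{p^*}\Big)-\frac{n-p}{p}r^{n-1}u|u'|^{p-1}$$
satisfies $\mathcal P(0)=0$ and $p^*\mathcal P'=r^nu^{p^*}h'(u)u'$. Therefore, $\mathcal P$ is constant once $u\le1$. Since $p^*-n/b=\sigma_0$, this constant is
$$-\frac{2^{n/b}r_\mu^n}{p^*}\Big(\int_1^2s^{\sigma_0}h'(s)\,ds+o(1)\Big),$$
which is negative for small $\mu$ by \eqref{Sign}. At a zero of $u$, we would have $\mathcal P\ge0$. Hence $u$ is a positive solution in all of $\R^n$. Its range contains $[1,2]$, where $h$ is not constant.
\end{proof}

\end{document}
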